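\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}[3]{\langle #1\,;#2\rangle_{#3}}

\begin{document}

\title[Separation of variables and the GKS conjecture]{Separation of variables and a counterexample to the GKS conjecture of Bakry and Huet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakry and Huet conjectured that the second Griffiths--Kelly--Sherman inequality holds for every orthonormal basis on a finite probability space which has nonnegative linearization coefficients and the hypergroup property. We disprove this conjecture. For every $r\ge 11$ there is a counterexample consisting of the orthogonal polynomials of a measure on $r$ points. We obtain it from the linearization coefficients, which we compute at parameters where orthogonality degenerates. We also prove that any basis with nonnegative linearization coefficients acquires the hypergroup property after a point of small mass is added and the basis is slightly perturbed. It follows that the counterexamples contain an open set of bases.
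\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1967 Griffiths \cite{Gri} proved two correlation inequalities for Ising ferromagnets. Kelly and Sherman \cite{KS} extended them, and they are now called the GKS inequalities. Ginibre \cite{Gin} established them for spins in a compact abelian group. In the 1990's Bakry and \'Ech\'erbault \cite{BE} placed them in the setting of linearization coefficients, which we now recall.

Let $\mu$ be a probability measure on a finite set $E$, with positive mass at each point. By a \emph{basis} we mean a real orthonormal basis $f_0=1,f_1,\dots,f_N$ of $L^2(\mu)$. It has the \emph{GKS property} if its linearization coefficients are nonnegative, that is,
\begin{equation}\label{eqGKS}
\int f_l f_m f_n\,d\mu\ge 0,\qquad 0\le l,m,n\le N.
\end{equation}
It has the \emph{hypergroup property} at $x_*\in E$ if no $f_n$ vanishes at $x_*$ and
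\begin{equation}\label{eqHGP}
K(x,y,z):=\sum_{n=0}^N\frac{f_n(x)f_n(y)f_n(z)}{f_n(x_*)}\ge 0,\qquad x,y,z\in E.
\end{equation}
These conditions are dual to each other. For Jacobi polynomials their analogues are the subject of Gasper's papers \cite{Gas1,Gas2}, and for finite examples see \cite{BH,DG}.

A \emph{GKS function} is a linear combination of the $f_n$ with nonnegative coefficients. For a function $H$ we put
\[
d\mu_H=\frac{e^H d\mu}{\int e^H d\mu},\qquad
\cov FGH=\int FG\,d\mu_H-\int F\,d\mu_H\int G\,d\mu_H .
\]
The first GKS inequality says that $\int F\,d\mu_H\ge0$ for GKS functions $F$ and $H$. It follows from \eqref{eqGKS} on expanding the exponential. The second says that
\begin{equation}\label{eqGKS2}
\cov FGH\ge 0\qquad\text{for all GKS functions } F,G,H.
\end{equation}

Inequality \eqref{eqGKS2} is known for bases arising from abelian groups \cite{Gin} and from certain other finite groups \cite{BE}. These bases satisfy both \eqref{eqGKS} and \eqref{eqHGP}. Bakry and Huet \cite[\S2.6]{BH} pointed out that no basis with the GKS property was known to violate \eqref{eqGKS2}. They made the following conjecture, which motivated much of their study of finite spaces.

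\medskip
\noindent\textbf{Conjecture} (Bakry--Huet).
\emph{A basis with the GKS property and the hypergroup property satisfies \eqref{eqGKS2}.}
\medskip

We show that the conjecture is false, already for orthogonal polynomials in one variable. For every $r\ge11$ we construct a probability measure on $r$ real points whose orthonormal polynomials satisfy \eqref{eqGKS} and \eqref{eqHGP}, and a number $s>0$, such that the monic orthogonal polynomials $p_n$ satisfy
\begin{equation}\label{eqmain}
\cov{p_1}{p_8}{s p_3}<0 .
\end{equation}
To our knowledge \eqref{eqGKS2} was undecided even without the hypergroup assumption.

Section~2 uses a finite, two-index version of a system of Ismail, Kasraoui and Zeng \cite{IKZ}. They characterize linearization coefficients as the unique solution of a system of difference equations, and solve the system by separation of variables. The two-index equation was used earlier by Askey \cite{Ask} and Szwarc \cite{Szw}, and for discrete measures by M{\l}otkowski and Szwarc \cite{MS}, to derive \eqref{eqGKS} from monotonicity of the recurrence coefficients. We use the fact that the system and its separated solutions remain meaningful when a recurrence coefficient vanishes. Some points then carry no mass, but they still contribute to the solution. This allows us to prescribe the position of such points and to check \eqref{eqGKS} by a short computation.

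The paper is arranged as follows. Section~2 treats the difference system on a finite square. In Section~3 we solve it for a system on five points, which violates \eqref{eqGKS2} when coupled to an Ising spin. In Section~4 the spin is absorbed into a system of polynomials on ten points. In Section~5 we obtain the hypergroup property and prove \eqref{eqmain}. Section~6 extends this last step to arbitrary bases. Finally, Section~7 contains the proof of Lemma~\ref{lemappend}, on which Section~5 depends.

Standard facts about orthogonal polynomials may be found in \cite[Chapter~I]{Chi}. When we attribute \eqref{eqGKS} or \eqref{eqHGP} to monic orthogonal polynomials, we mean their orthonormal positive multiples.

\section{Separation of variables for finite systems}

Let $b_0,\dots,b_N$ be real, let $\la_1,\dots,\la_N\ge0$, and put $\la_0=0$. Define $p_{-1}=0$, $p_0=1$ and
\begin{equation}\label{eqrec}
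p_{n+1}(x)=(x-b_n)p_n(x)-\la_np_{n-1}(x),\qquad 0\le n\le N.
\end{equation}
We assume that the zeros of $p_{N+1}$ are real and simple, and let $E$ be the set of these zeros. The polynomials $p_0,\dots,p_N$ span the functions on $E$. Hence there are unique weights $w_n(\xi)$ with
\begin{equation}\label{eqdual}
\sum_{\xi\in E}w_n(\xi)p_m(\xi)=\delta_{m,n},\qquad 0\le m,n\le N.
\end{equation}
Thus $\sum_\xi w_n(\xi)f(\xi)$ is the coefficient of $p_n$ in the expansion of a function $f$ on $E$. Lagrange interpolation gives
\begin{equation}\label{eqtop}
w_N(\xi)=1/p_{N+1}'(\xi).
\end{equation}
The assumption on the zeros persists under small changes of the parameters, and both the zeros and the weights vary continuously.

\begin{thm}\label{thmsep}
Fix $n$ with $0\le n\le N$. Consider the system
\begin{multline}\label{eqsys}
Y(l+1,m)-Y(l,m+1)\\
=(b_m-b_l)Y(l,m)+\la_mY(l,m-1)-\la_lY(l-1,m),\qquad 0\le l,m\le N,
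\end{multline}
with the boundary conditions $Y(0,m)=\delta_{m,n}$ for $0\le m\le N$, and $Y=0$ if an index equals $-1$ or $N+1$. It has the unique solution
\begin{equation}\label{eqsol}
g(l,m;n)=\sum_{\xi\in E}w_n(\xi)\,p_l(\xi)\,p_m(\xi).
\end{equation}
Each $g(l,m;n)$ is a polynomial in the recurrence coefficients, and on $E$ we have $p_lp_m=\sum_n g(l,m;n)p_n$.
\end{thm}

\begin{proof}
Equation \eqref{eqsys} expresses $Y(l+1,\cdot)$ through $Y(l,\cdot)$ and $Y(l-1,\cdot)$. This proves uniqueness and polynomial dependence. By \eqref{eqrec}, the product $p_l(\xi)p_m(\xi)$ solves \eqref{eqsys} for every $\xi$. For $\xi\in E$ it vanishes when an index is $-1$ or $N+1$. The superposition \eqref{eqsol} meets the remaining boundary condition by \eqref{eqdual}. The last assertion follows from the meaning of the weights.
\end{proof}

Suppose now that $\la_1,\dots,\la_N$ are positive. Then the zeros of $p_{N+1}$ are automatically real and simple, $\mu(\xi):=w_0(\xi)$ is a probability measure with positive masses, and
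\[
\int p_mp_n\,d\mu=\zeta_n\delta_{m,n},\qquad \zeta_n=\la_1\cdots\la_n .
\]
Every probability measure on $N+1$ real points arises in this way. Comparison with \eqref{eqdual} and \eqref{eqtop} yields
\begin{equation}\label{eqmass}
w_n(\xi)=\frac{\mu(\xi)p_n(\xi)}{\zeta_n},\qquad
\mu(\xi)=\frac{\zeta_N}{p_N(\xi)\,p_{N+1}'(\xi)} .
\end{equation}
Consequently
\begin{equation}\label{eqI}
I(l,m,n):=\int p_lp_mp_n\,d\mu=\zeta_n\,g(l,m;n).
\end{equation}
We call a triple \emph{admissible} if none of its entries exceeds the sum of the other two. By orthogonality, $I$ vanishes on all other triples.

\section{Linearization coefficients of a system on five points}

In this section $N=4$, $\eta\ge0$ is a small parameter, and
\begin{equation}\label{eqdata}
(b_0,\dots,b_4)=(0,\eta,12,5,5),\qquad (\la_1,\dots,\la_4)=(5,44,\eta,121).
\end{equation}
Thus $p_1(x)=x$. At $\eta=0$ the recurrence gives, with $u=x-5$,
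\begin{equation}\label{eqpols}
\begin{gathered}
p_2=x^2-5,\qquad p_3=(x+4)(x-1)(x-15),\\
p_4=u\,p_3,\qquad p_5=(u^2-121)\,p_3=(x+6)(x-16)\,p_3 .
\end{gathered}
\end{equation}
So $E=\{-6,-4,1,15,16\}$, and Theorem~\ref{thmsep} applies.

\begin{lem}\label{lempos}
For all sufficiently small $\eta>0$, we have $I(l,m,n)>0$ for every admissible triple with $0\le l,m,n\le4$.
\end{lem}

\begin{proof}
An admissible triple with a zero entry is a permutation of $(0,m,m)$, and $I(0,m,m)=\zeta_m>0$. By symmetry and \eqref{eqI}, it remains to prove that $g(l,m;n)>0$ when $1\le l\le m\le n\le\min(l+m,4)$.

For $l=1$, equation \eqref{eqsys} gives $g(1,m;m+1)=1$ and $g(1,m;m)=b_m$. These numbers are positive for $\eta>0$. For $l\ge2$, the solution at $\eta=0$ takes the values
\[
\begin{array}{c|ccccc}
(l,m;n)&(2,2;2)&(2,2;3)&(2,2;4)&(2,3;3)&(2,3;4)\\ \hline
g&183&17&1&141&10
\end{array}
\]
\[
\begin{array}{c|ccccc}
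(l,m;n)&(2,4;4)&(3,3;3)&(3,3;4)&(3,4;4)&(4,4;4)\\ \hline
g&141&3&27&3&3267
\end{array}
\]
To verify them, note first that
\[
p_2^2=p_4+17p_3+183p_2+528p_1+220 .
\]
When $m\ge3$, only the points $u=\pm11$ contribute to \eqref{eqsol}, because $p_3$ and $p_4$ vanish at the other three. At these two points
\[
p_2=141+10u,\qquad p_3=3+27u,\qquad p_4=3267+3u .
\]
If $p_l=\alpha+\beta u$ there, then on all of $E$
\[
p_lp_3=\alpha p_3+\beta p_4,\qquad p_lp_4=121\beta p_3+\alpha p_4 .
\]
This gives the remaining entries. The ten values are positive and depend polynomially on $\eta$, so they stay positive for small $\eta$.
\end{proof}

For $\eta>0$ and real $t$ define
\[
Z(t)=\int e^{tx}\,d\mu(x),\qquad A(t)=\int p_4(x)e^{tx}\,d\mu(x).
\]

\begin{lem}\label{lemsign}
There is $t>0$ such that, for all sufficiently small $\eta>0$,
\begin{equation}\label{eqsign}
A(t)Z(-t)-A(-t)Z(t)<0 .
\end{equation}
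\end{lem}

\begin{proof}
By \eqref{eqmass},
\[
Z(t)=\sum_{\xi}w_0(\xi)e^{t\xi},\qquad
A(t)/\zeta_4=\sum_{\xi}w_4(\xi)e^{t\xi}.
\]
The right-hand sides are continuous at $\eta=0$. Denote their values there by $Z_0(t)$ and $A_0(t)$.

At $\eta=0$, the masses $56/266$, $209/266$, $1/266$ at $-4$, $1$, $15$ have total $1$, mean $0$ and second moment $5$. They are carried by the zeros of $p_3$, so they satisfy \eqref{eqdual} for $n=0$. Together with \eqref{eqtop} this gives
\begin{align*}
Z_0(t)&=\frac{56e^{-4t}+209e^{t}+e^{15t}}{266},\\
A_0(t)&=\frac{e^{-6t}}{6468}-\frac{e^{-4t}}{3800}+\frac{e^{t}}{7350}
-\frac{e^{15t}}{5586}+\frac{e^{16t}}{6600}.
\end{align*}
As $t\to+\infty$,
\[
A_0(t)Z_0(-t)\sim\frac{56}{266\cdot 6600}\,e^{20t},\qquad
A_0(-t)Z_0(t)\sim\frac{1}{266\cdot6468}\,e^{21t}.
\]
Fix $t$ so large that $A_0(t)Z_0(-t)<A_0(-t)Z_0(t)$. Since $\zeta_4>0$ for $\eta>0$, continuity gives \eqref{eqsign}.
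\end{proof}

From now on we fix $t$ and $\eta>0$ for which both lemmas hold. Let $\Omega=E\times\{-1,1\}$, with points $(x,\sigma)$, carry the product of $\mu$ and the uniform measure. The functions $p_n(x)$ and $\sigma p_n(x)$, once normalized, form a basis on $\Omega$.

\begin{thm}\label{thmising}
This basis has the GKS property, and
\begin{equation}\label{eqising}
\cov{\sigma}{p_4(x)}{t\sigma x}<0 .
\end{equation}
\end{thm}

\begin{proof}
Each integral in \eqref{eqGKS} is zero or a positive multiple of some $I(l,m,n)$, so Lemma~\ref{lempos} gives the GKS property. Write $Z_\pm=Z(\pm t)$ and $A_\pm=A(\pm t)$. For $H=t\sigma x$, the $\mu_H$-means of $\sigma$, $p_4$ and $\sigma p_4$ are
\[
\frac{Z_+-Z_-}{Z_++Z_-},\qquad \frac{A_++A_-}{Z_++Z_-},\qquad \frac{A_+-A_-}{Z_++Z_-}.
\]
The covariance therefore equals $2(A_+Z_--A_-Z_+)/(Z_++Z_-)^2$, which is negative by Lemma~\ref{lemsign}.
\end{proof}

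\begin{rem}
The sign is decided by the inequality $16-6<15-4$. At $\eta=0$ the extreme points $-6$ and $16$ enter $A_0$, but they carry no mass and do not enter $Z_0$. This pair is more nearly symmetric about the origin than the extreme pair $-4$, $15$ which carries mass.
\end{rem}

\section{Linearization coefficients of the symmetrized system}

We keep $E$, $\mu$ and $p_n$ as in Section~3. Let $c>0$ be such that $x+c>0$ on $E$. Let $\nu_c$ be the image of the measure on $\Omega$ under the injection
\[
(x,\sigma)\longmapsto y=\sigma\sqrt{x+c}.
\]
Write $p_0^*,\dots,p_4^*$ for the monic orthogonal polynomials of $(x+c)\,d\mu(x)$. By the classical symmetrization \cite[Chapter~I, \S8]{Chi}, the monic orthogonal polynomials of $\nu_c$ are
\begin{equation}\label{eqS}
S_{2n}(y)=p_n(y^2-c),\qquad S_{2n+1}(y)=y\,p_n^*(y^2-c),\qquad 0\le n\le4 .
\end{equation}
Since $(1+x/c)\,d\mu\to d\mu$, we have $p_n^*\to p_n$ as $c\to\infty$.

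\begin{lem}\label{lemsym}
For all sufficiently large $c$, the polynomials $S_0,\dots,S_9$ have the GKS property.
\end{lem}

\begin{proof}
The integral of a product of three of them vanishes if the sum of the degrees is odd. For three even degrees it equals some $I(l,m,n)\ge0$. It remains to consider
\[
M(l,m,n):=\int S_{2l}S_{2m+1}S_{2n+1}\,d\nu_c=\int p_l\,p_m^*\,p_n^*\,(x+c)\,d\mu .
\]
There are four cases.
\begin{enumerate}
\item If $(l,m,n)$ is admissible, then $M(l,m,n)/c\to I(l,m,n)$, and this limit is positive by Lemma~\ref{lempos}.
\item If $n>l+m$ or $m>l+n$, then $M=0$ by the orthogonality of the $p_j^*$.
\item If $l=m+n+1$, then $(x+c)p_m^*p_n^*$ is monic of degree $l$, so $M=\zeta_l>0$.
\item If $l>m+n+1$, then $M=0$ by the orthogonality of the $p_j$.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{thmten}
For all sufficiently large $c$, the orthogonal polynomials of the ten-point measure $\nu_c$ have the GKS property and satisfy $\cov{S_1}{S_8}{sS_3}<0$, where $s=t/\sqrt c$.
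\end{thm}

\begin{proof}
Regard the $S_n$ as functions on $\Omega$, whose measure does not depend on $c$. By \eqref{eqS}, as $c\to\infty$,
\[
S_1/\sqrt c\to\sigma,\qquad S_8=p_4(x),\qquad sS_3\to t\sigma x .
\]
Hence $c^{-1/2}\cov{S_1}{S_8}{sS_3}$ tends to the left-hand side of \eqref{eqising}. The GKS property is Lemma~\ref{lemsym}.
\end{proof}

\section{The hypergroup property}

We return to a general system \eqref{eqrec} with $N\ge1$, positive $\la_1,\dots,\la_N$, and measure $\mu$. Extend the recurrence by one step,
\begin{equation}\label{eqext}
p_{N+2}(x)=(x-D)p_{N+1}(x)-\eps\,p_N(x),\qquad \eps>0 .
\end{equation}
Then $p_0,\dots,p_{N+1}$ are the monic orthogonal polynomials of a probability measure $\mu^\eps$ on the $N+2$ zeros of $p_{N+2}$. These polynomials do not depend on $D$ or $\eps$.

\begin{lem}\label{lemappend}
Suppose that $p_0,\dots,p_N$ have the GKS property for $\mu$. If $D$ is large enough, then the following statements hold.
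\begin{itemize}
\item[(a)] For every entire function $f$, $\int f\,d\mu^\eps\to\int f\,d\mu$ as $\eps\to0$.
\item[(b)] For small $\eps>0$, the polynomials $p_0,\dots,p_{N+1}$ have the GKS property for $\mu^\eps$.
\item[(c)] For small $\eps>0$, they have the hypergroup property at the largest zero of $p_{N+2}$.
\end{itemize}
\end{lem}

The proof is given in Section~7. We can now state our main result.

\begin{thm}\label{thmmain}
For every $r\ge11$ there is a probability measure on $r$ real points whose monic orthogonal polynomials $p_0,\dots,p_{r-1}$ have the GKS property and the hypergroup property, and satisfy
\[
\cov{p_1}{p_8}{sp_3}<0
\]
for some $s>0$. In particular, the conjecture of Bakry and Huet is false.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lemappend} to the system of Theorem~\ref{thmten}. The polynomials of degrees $1$, $3$ and $8$ are unchanged. The covariance is a continuous function of the integrals of four entire functions, so by (a) it stays negative for small $\eps$. By (b) and (c), the new system on eleven points has both properties. The lemma requires only the GKS property, so it can be applied repeatedly, adding one point each time. Finally, $p_1$, $p_8$ and $sp_3$ are positive multiples of basis elements, and hence are GKS functions.
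\end{proof}

Ginibre \cite{Gin} derived \eqref{eqGKS2} from the nonnegativity of all integrals
\[
\iint\prod_i\bigl(f_{n_i}(x)\pm f_{n_i}(y)\bigr)\,d\mu(x)\,d\mu(y).
\]
This condition must also fail.

\begin{cor}
For each system in Theorem~\ref{thmmain} there is an integer $j\ge0$ such that
\[
\iint\bigl(p_1(x)-p_1(y)\bigr)\bigl(p_8(x)-p_8(y)\bigr)\bigl(p_3(x)+p_3(y)\bigr)^j\,d\mu(x)\,d\mu(y)<0 .
\]
\end{cor}

\begin{proof}
Multiply these integrals by $s^j/j!$ and sum over $j$. The result is $2\bigl(\int e^{sp_3}d\mu\bigr)^2\cov{p_1}{p_8}{sp_3}$, which is negative.
\end{proof}

\begin{rem}
The polynomial $H$ in a counterexample cannot be linear. For $t\ge0$, the matrix $\bigl(\int e^{tx}f_mf_n\,d\mu\bigr)$ is the exponential of a Jacobi matrix. It is totally nonnegative by the theorem of Karlin and McGregor \cite{KM}. Its minor with rows $0,m$ and columns $0,n$ is a positive multiple of $\cov{f_m}{f_n}{tx}$.
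\end{rem}

\section{General bases revisited}

The point added in \eqref{eqext} contributes one more separated solution to the linearization coefficients. The same device works for bases which are not polynomial. It shows that the hypergroup assumption cannot help in proving any inequality that is preserved under the limit below.

\begin{thm}\label{thmgen}
Let $f_0,\dots,f_N$, with $N\ge1$, be a basis on $(E,\mu)$ with the GKS property, and let $*$ be a new point. For $D$ large enough and all small $\eps>0$, there is a basis $f_0^\eps,\dots,f_{N+1}^\eps$ on $E\cup\{*\}$, with the measure $(1-\eps)\mu+\eps\delta_*$, such that:
\begin{itemize}
\item[(a)] for $1\le i\le N$, we have $f_i^\eps\to f_i$ on $E$ and $f_i^\eps(*)\to D$ as $\eps\to0$;
\item[(b)] the integrals \eqref{eqGKS} are strictly positive when $l,m,n\ge1$;
\item[(c)] the hypergroup property holds at $*$, with $K(x,y,z)>0$ for $x,y,z\in E$.
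\end{itemize}
\end{thm}

\begin{proof}
Write $\langle\cdot\rangle$ for the mean with respect to the new measure. The indices $i,j,k$ run from $1$ to $N$. Take $D\ge1$. The letter $C$ denotes constants depending only on the given basis, while the $O$-terms may depend on $D$.

Extend $f_i$ by $f_i(*)=D$ and put $h_i=(f_i-\eps D)/\sqrt{1-\eps}$. Then $\langle h_i\rangle=0$ and $\langle h_ih_j\rangle=\delta_{i,j}+\eps D^2$. Define
\[
f_i^\eps=h_i-\theta\sum_jh_j,\qquad \theta=\frac{1-(1+N\eps D^2)^{-1/2}}{N}.
\]
Since $(1-N\theta)^2(1+N\eps D^2)=1$, these functions are orthonormal. We have $f_i^\eps(*)=D+O(\eps)$, and on $E$
\begin{equation}\label{eqfeps}
f_i^\eps=f_i+\eps\Bigl(\frac{f_i}2-D-\frac{D^2}2\sum_jf_j\Bigr)+O(\eps^2).
\end{equation}
This proves (a).

Next put $\Phi=1+D\sum_jf_j$ on $E$. Define $v(*)=1$ and $v=-\eps\Phi/(1-\eps)$ on $E$. Then $v$ is orthogonal to $1$ and to every extended $f_i$, and $\langle v^2\rangle=\eps+O(\eps^2)$. The basis is completed by $f_0^\eps=1$ and $f_{N+1}^\eps=v/\langle v^2\rangle^{1/2}$.

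From \eqref{eqfeps} we obtain
\begin{align*}
\langle f_i^\eps f_j^\eps f_k^\eps\rangle&=\int f_if_jf_k\,d\mu+\eps(D^3+\rho_{ijk})+O(\eps^2), & |\rho_{ijk}|&\le CD^2,\\
\langle f_i^\eps f_j^\eps v\rangle&=\eps\Bigl(D^2-\int f_if_j\Phi\,d\mu\Bigr)+O(\eps^2), & \Bigl|\int f_if_j\Phi\,d\mu\Bigr|&\le CD,\\
\langle f_i^\eps v^2\rangle&=\eps D+O(\eps^2),\\
\langle v^3\rangle&=\eps+O(\eps^3).
\end{align*}
All four are positive if $D$ is large and then $\eps$ is small. This is (b).

For $x,y,z\in E$, the last term of \eqref{eqHGP} is $v(x)v(y)v(z)/\langle v^2\rangle=O(\eps^2)$. Hence
\[
\lim_{\eps\to0}K(x,y,z)=1+\frac1D\sum_if_i(x)f_i(y)f_i(z),
\]
which is positive for large $D$. If $z=*$, then $K=\sum_nf_n^\eps(x)f_n^\eps(y)$. This is zero for $x\ne y$ and positive for $x=y$, by the dual orthogonality relation. Since $K$ is symmetric, (c) follows.
\end{proof}

We topologize the set of bases on $r$ points by the masses and the values of the basis functions.

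\begin{cor}
For every $r\ge11$ there is a nonempty open set of bases on $r$ points which have the GKS property and the hypergroup property, and which violate \eqref{eqGKS2}.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thmgen} a total of $r-10$ times to the basis of Theorem~\ref{thmising}. At each step replace $F$, $G$, $H$ by the same combinations of the $f_i^\eps$. Their values at $*$ stay bounded as $\eps\to0$, so by (a) the covariance stays negative for small $\eps$. The inequalities in (b) and (c), and the one for the covariance, are strict and therefore define an open set. The remaining cases of \eqref{eqGKS} and \eqref{eqHGP} hold by orthogonality.
\end{proof}

\begin{rem}
We do not claim that eleven points is the minimum. Nor do we claim that our examples come from groups or association schemes. The present results therefore do not decide \eqref{eqGKS2} for class functions on an arbitrary finite group, the case studied in \cite{BE}.
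\end{rem}

\section{Proof of Lemma~\ref{lemappend}}

We first compare the two measures. For $\eps>0$, the zeros of $p_{N+1}p_{N+2}$ are simple. At a zero $\xi$ of $p_{N+2}$, formula \eqref{eqmass} for the extended system gives
\[
\mu^\eps(\xi)=\frac{\eps\zeta_N}{p_{N+1}(\xi)\,p_{N+2}'(\xi)} .
\]
At a zero $\xi$ of $p_{N+1}$ we have $p_{N+2}(\xi)=-\eps p_N(\xi)$, so \eqref{eqmass} for the original system gives
\[
\mu(\xi)=-\frac{\eps\zeta_N}{p_{N+1}'(\xi)\,p_{N+2}(\xi)} .
\]
By the residue theorem, for every entire function $f$,
\begin{equation}\label{eqres}
\int f\,d\mu^\eps-\int f\,d\mu=\frac{\eps\zeta_N}{2\pi i}\oint\frac{f(z)\,dz}{p_{N+1}(z)\,p_{N+2}(z)} .
\end{equation}
For fixed $D$ and $0\le\eps\le1$, the contour may be taken to be one large circle. The contour integral is then continuous at $\eps=0$, where $p_{N+2}(z)=(z-D)p_{N+1}(z)$. This proves (a).

To prove (b), let $f=p_lp_mp_n$ with $0\le l,m,n\le N+1$. Then $\int f\,d\mu\ge0$, by hypothesis if all indices are at most $N$, and otherwise because $p_{N+1}$ vanishes on the support of $\mu$.

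If $l+m+n\le2N+1$, the integrand in \eqref{eqres} is $O(z^{-2})$ at infinity. Hence $\int f\,d\mu^\eps=\int f\,d\mu\ge0$.

If $l+m+n\ge2N+2$, write $f=R\,p_{N+1}^2+T$ with $\deg T\le2N+1$. The quotient $R$ is monic and does not depend on $D$. At $\eps=0$ the remainder $T$ contributes nothing to the contour integral, and therefore
\[
\int f\,d\mu^\eps=\int f\,d\mu+\eps\zeta_N\bigl(R(D)+o(1)\bigr),\qquad \eps\to0 .
\]
There are finitely many triples, so we may take $D$ large enough that every $R(D)$ is positive. Then (b) holds for small $\eps$.

It remains to prove (c). Take $D$ larger than all zeros of $p_1,\dots,p_{N+1}$. As $\eps\to0$, the largest zero $x_*$ of $p_{N+2}$ tends to $D$, and the other zeros tend to those of $p_{N+1}$. In particular, $p_n(x_*)>0$ for $n\le N+1$ and small $\eps$. With $\zeta_{N+1}=\eps\zeta_N$, the kernel \eqref{eqHGP} is
\[
K(x,y,z)=\sum_{n=0}^{N+1}\frac{p_n(x)p_n(y)p_n(z)}{\zeta_n\,p_n(x_*)} .
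\]
If one of the arguments is $x_*$, then $K\ge0$ by the dual orthogonality relation. At any other zero $x$ of $p_{N+2}$, equation \eqref{eqext} gives
\[
p_{N+1}(x)=\frac{\eps\,p_N(x)}{x-D}=O(\eps).
\]
So, if no argument is $x_*$, the term $n=N+1$ is $O(\eps^2)$, and $K(x,y,z)$ tends to
\[
1+\sum_{n=1}^N\frac{p_n(\xi_1)p_n(\xi_2)p_n(\xi_3)}{\zeta_n\,p_n(D)},
\]
where $\xi_1,\xi_2,\xi_3$ are zeros of $p_{N+1}$. The numerators do not depend on $D$, and $p_n(D)\to\infty$ as $D\to\infty$ for $n\ge1$. For large $D$ these finitely many limits are all positive. Hence (c) holds for small $\eps$. \qed

\end{document}
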